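\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\hC}{\widehat{\mathbb C}}
\newcommand{\Od}{\Omega^\delta}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\wind}{\mathrm{w}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Lip}{Lip}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
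\newtheorem{icorollary}[itheorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\title[An energy proof of convergence for Ising spinors]
{An energy proof of convergence for\\ spinor observables in the critical Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chelkak and Izyurov on the scaling limit of Ising spinor observables in arbitrary finitely connected domains. The discrete primitive of the squared observable is subharmonic with reflecting boundary conditions, and a summation by parts turns this into an $L^4$ bound valid up to the boundary. This bound replaces both the regularity theory of s-holomorphic functions and the boundary estimates for discrete harmonic functions. It also yields the limits of ratios of spin correlations with no regularity assumption at the marked points.
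\end{abstract}

\maketitle

\section{Introduction}

\subsection{The critical Ising model and its spinor observables.}
Place spins $\pm1$ on the faces of a finite piece $\Od$ of the lattice $\delta\Z^2$, and record a configuration by the set $S$ of edges separating opposite spins. The critical Ising model gives $S$ the weight $x^{|S|}$, where $x=\sqrt2-1$. Smirnov's observable \cite{Sm06,CS12} is a sum of such weights, with complex phases, over configurations containing a path from a boundary point $a$ to a variable point $z$. Chelkak and Smirnov \cite{CS12} found its scaling limit in simply connected domains.

For a double cover $\varpi$ of a multiply connected domain, Chelkak and Izyurov \cite{CI} inserted into this sum a sign describing how $S$ lifts to the cover. The resulting function $F_\varpi(a,z)$ is a spinor: it takes opposite values on the two sheets. Its boundary values encode spin correlations. Spinors of this kind were later used to prove conformal covariance of spin correlations \cite{CHI15,CHI21} and convergence of interfaces in multiply connected domains \cite{Iz17}.

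\subsection{Convergence of spinor observables and ratios of spin correlations.}
The continuous counterpart $f_\varpi(a,\cdot)$ is the holomorphic spinor with a simple pole at $a$ that satisfies $f\sqrt{in}\in\R$ on the boundary, where $n$ is the outer normal; see Definition~\ref{def:bvp}. Our purpose is to give a simpler proof of the main theorem of \cite{CI} (Theorem~A, or Theorem~3.13, there).

\begin{itheorem}\label{thm:A}
Let $(\Od,a^\delta)$ converge in the Carath\'eodory sense to a finitely connected domain $\Omega$ with a marked prime end $a$. For every double cover $\varpi$, suitable real multiples of $F_\varpi(a^\delta,\cdot)$ converge to $f_\varpi(a,\cdot)$ locally uniformly.
\end{itheorem}

As in \cite{CI}, the boundary may be arbitrarily rough, and holes not carrying $a$ may shrink to points. We also recover the boundary convergence theorem \cite[Theorem~3.16]{CI}, without assuming that the boundary is straight near the marked points. It has the following consequence. Let $\E_{ab}$ refer to boundary conditions ``$-$'' on the counterclockwise arc $(ab)$ of the outer boundary and ``$+$'' on $(ba)$, and let $\E_+$ refer to ``$+$'' on both arcs. Each hole $K_j^\delta$, which may be a single face, carries one random spin $\sigma_j$.

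\begin{icorollary}\label{cor:B}
Let $(\Od,a^\delta,b^\delta)\to(\Omega,a,b)$, where $a\ne b$ are prime ends of the outer boundary, and let $\varpi$ branch exactly around the holes $K_1,\dots,K_m$. Then
\[
\frac{\E_{a^\delta b^\delta}[\sigma_1\cdots\sigma_m]}{\E_+[\sigma_1\cdots\sigma_m]}\ \longrightarrow\ \lim_{z\to b}\frac{f_\varpi(a,z)}{f_0(a,z)}\,.
\]
Here $f_0$ corresponds to the trivial cover, and the ratio $f_\varpi/f_0$ is normalized to equal $1$ at $a$ and is continued along $(ab)$.
\end{icorollary}

For punctured simply connected domains, the limit is evaluated in \cite[Section~6]{CI}.

The proof in \cite{CI} treats Smirnov's primitive $H=\Im\int F^2dz$ as an almost harmonic function with Dirichlet boundary values. It imports five tools:
\begin{itemize}
\item the regularity theorem for s-holomorphic functions \cite[Theorem~3.12]{CS12};
\item a modification of the Laplacian near the boundary \cite[Section~3.6]{CS12};
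\item the Beurling estimate and convergence of discrete harmonic measure \cite{CS11};
\item a lower bound for the harmonic measure of a path \cite[Lemma~3.14]{CS11};
\item a separate argument that the sign of $\partial_nH$ persists \cite[Remark~6.3]{CS12}.
\end{itemize}
Later work \cite{Iz15,CHI21,Park} generalizes and streamlines this scheme, while still controlling $H$ through discrete potential theory.

We use none of these five tools. Our starting point is the inequality
\begin{equation}\label{eq:neumann}
\sum_{\text{inner edges }vv'}(H(v')-H(v))\,(g(v')-g(v))\ \le\ 0 ,
\end{equation}
which holds for every $g\ge0$ vanishing at the vertex of $a^\delta$, \emph{whatever its values on the rest of the boundary}. Once $H$ is known to be bounded away from the singularities, the choice $g=\chi^2(H+C)$, with $\chi$ a cutoff, bounds $\int|F|^4$ and $\int|\nabla H|^2$ up to the boundary. This gives precompactness. The Dirichlet integral is conformally invariant, so the boundary values can be identified on the unit circle, where the roughness of $\partial\Omega$ plays no role. Finally, the limit of \eqref{eq:neumann} itself is the condition $\partial_nh\le0$.

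We have not found this use of \eqref{eq:neumann} in the literature. The other ideas are known, and we include their proofs. The function $H$ and its sub- and superharmonicity are due to Smirnov \cite{Sm10}, and the facts in Propositions~\ref{prop:shol} and~\ref{prop:H} come from \cite{Sm10,CS12,CI}. So does the plan of combining compactness with uniqueness. Lemma~\ref{lem:sup} is a rearrangement of the path argument of \cite[Lemma~4.4]{CI}. Reading off a boundary value by pairing with an auxiliary observable, as in Lemma~\ref{lem:res}, follows Hongler and Kyt\"ol\"a \cite{HK} and \cite{CHI21}, where ratios at rough boundary points were already treated. Conformal pullbacks of the limiting functions are used in \cite{Park}, and discrete energy estimates go back to \cite{CFL}.

Besides textbook complex analysis and probability, we quote only Whitney's formula for plane curves \cite{Wh}, standard facts on conformal maps from \cite{Pom}, and the interior estimate for discrete harmonic functions from \cite{CFL}. We work on the square lattice, for which the theorems of \cite{CI} are stated.

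\subsection{Organization of the paper.}
Section~\ref{sec:not} sets up the notation. Section~\ref{sec:obs} defines the discrete and continuous spinors, states the two convergence theorems, and deduces Corollary~\ref{cor:B}. Section~\ref{sec:proof} proves the theorems.

\section{Notation and conventions}\label{sec:not}

\subsection{Graph notation.}
A \emph{discrete domain} consists of a finite connected subgraph of $\delta\Z^2$, with vertex set $\cV$, and a set $\cF$ of faces whose four sides belong to the subgraph. These faces, and the edges of the subgraph, are called \emph{inner}. Every vertex carries four half-edges, and those not contained in an inner edge are the \emph{boundary half-edges}. Let $\cE$ be the set of inner edges and boundary half-edges. We place $e\in\cE$ at the midpoint of the lattice edge containing it, and a face at its centre. We write $v\sim v'$ for vertices joined by an inner edge, and $u\sim u'$ for any two adjacent faces.

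A boundary half-edge $b$ has a vertex $v_b$ and an outward direction $n_b\in\{\pm1,\pm i\}$. A \emph{corner} is a pair $c=(v,u)$ of a vertex $v\in\cV$ and an incident face $u$, inner or not. Its direction is $n_c=(u-v)/|u-v|$. In both cases we put $\eta=(in)^{-1/2}$, with either sign, and denote by $\Pr_\eta$ the orthogonal projection onto $\eta\R$.

Let $Q_v$ be the closed square of side $\delta$ centred at $v$. As a planar domain, $\Od$ is $\bigcup_{v\in\cV}Q_v$ with the following removed: the closed sides reached by boundary half-edges, and the centres of faces not in $\cF$. The diagonals cut $Q_v$ into four \emph{triangles}, one for each half-edge at $v$. A function on $\cE$ is thereby also a function on $\Od$, constant on each triangle.

A \emph{spinor} on a double cover is a function taking opposite values at the two points of each fibre. A double cover is determined by the holes around which it branches.

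\subsection{Ising model notation.}
For a set $S$ of half-edges, $|S|$ denotes half its cardinality. An element of $\cE$ is \emph{odd} for $S$ if exactly one of its half-edges lies in $S$. Given a boundary half-edge $a$ and $e\in\cE$, let $\Conf_{a,e}$ consist of the sets $S$ that have even degree at every vertex and whose odd elements form the set $\{a\}\triangle\{e\}$.

Thus $\Conf_{a,a}$, with the weights $x^{|S|}$, describes the domain walls under $\E_+$. If $a\neq b$ lie on the outer boundary, then $\Conf_{a,b}$ describes them under $\E_{ab}$. Counting the two terminal half-edges as whole edges would multiply the weights by a constant and affect none of the convergence statements.

\subsection{Convergence of domains.}\label{sec:cara}
Let $\Omega\subset\C$ be a domain such that $\hC\setminus\Omega$ has finitely many components $K_0,\dots,K_k$. Each is either a \emph{puncture} $\{w_j\}$ or a nondegenerate \emph{continuum}. We assume that $K_0$ is a continuum; it need not be the outer component.

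Carath\'eodory convergence $\Od\to\Omega$ means that each compact subset of $\Omega$ lies in $\Od$ for small $\delta$, and that each point of $\partial\Omega$ is a limit of points of $\partial\Od$. As in \cite{CI}, the domains $\Od$ have the same connectivity as $\Omega$. Surrounding the $K_j$ by disjoint Jordan curves in $\Omega$, we see that for small $\delta$ each curve encloses exactly one component $K_j^\delta$ of $\hC\setminus\Od$. This identifies the double covers of $\Od$ with those of $\Omega$.

Fix $z_0\in\Omega$. For each continuum $K_j$, let
\[
\phi_j:\hC\setminus K_j\to\D,\qquad \phi^\delta_j:\hC\setminus K^\delta_j\to\D
\]
be the Riemann maps onto the unit disc that vanish at $z_0$ and have positive derivative there. Denote their inverses by $\psi_j$ and $\psi_j^\delta$. The map $\psi^\delta_j$ is continuous on $\overline\D$, since $K_j^\delta$ is polygonal. We use two standard facts.
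\begin{itemize}
\item[(C1)] $\phi^\delta_j\to\phi_j$ and $\psi^\delta_j\to\psi_j$ locally uniformly. In particular, $\psi_j^\delta$ maps a fixed annulus $\{1-t_0\le|\zeta|<1\}$ into $\Od$, away from the other components.
\item[(C2)] For every $\varepsilon>0$ there is $\rho>0$ such that, for small $\delta$, every curve in $\hC\setminus K_j^\delta$ of spherical diameter less than $\rho$ has a $\phi_j^\delta$-image of diameter less than $\varepsilon$. In particular, the images of the squares $Q_v\cap\Od$ are uniformly small.
\end{itemize}
The first is the kernel theorem \cite[Theorem~1.8]{Pom}. The second follows from the Schwarz lemma if the curve is farther than $\sqrt\rho$ from $K_j^\delta$. Otherwise, Wolff's length--area lemma \cite[Proposition~2.2]{Pom} gives a circular crosscut that separates the curve from $z_0$ and has an image of length $O(|\log\rho|^{-1/2})$.

We abbreviate $\phi=\phi_0$ and $\psi=\psi_0$. A prime end $a$ of $K_0$ corresponds to a point $\alpha=\phi(a)\in\partial\D$. For boundary half-edges $a^\delta$ on $K_0^\delta$, the convergence $a^\delta\to a$ means that $\phi^\delta(a^\delta)\to\alpha$.

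\section{Spinor observables and their limits}\label{sec:obs}

\subsection{Discrete spinor observables.}
Fix a double cover $\varpi$ of $\Od$, and choose a lift of each element of $\cV\cup\cE$. Call a half-edge \emph{twisted} if neither of its lifts joins the chosen lifts of its ends. Let $s(S)=\pm1$ be the parity of the number of twisted half-edges in $S$.

Resolving each vertex of degree four into two non-crossing turns splits $S\in\Conf_{a,e}$ into disjoint simple loops and a simple path $\gamma$ from $a$ to $e$. Let $\wind(\gamma)$ be the total rotation of $\gamma$, and put $W(S)=e^{-i\wind(\gamma)/2}$. For $e=a$, the path is trivial and points into the domain.

\begin{definition}[\cite{CI}]
The spinor observable is given, at the chosen lifts of $a$ and $e$, by
\[
F_\varpi(a,e)=i\eta_a\sum_{S\in\Conf_{a,e}}s(S)\,W(S)\,x^{|S|}.
\]
\end{definition}

\begin{rem}\label{rem:phase}
(i) The sign $s(S)$ has a factor $-1$ for each loop that does not lift to a loop, and another if the lift of $\gamma$ ends on the wrong sheet. It is therefore the sign in \cite[Definition~3.1]{CI}, and depends on no lifts except those of $a$ and $e$.

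(ii) The phase $W$ does not depend on the resolution. This holds for any plane graph $S$ with two leaves and all other degrees equal to two or four; cf.\ \cite{CCK}. Indeed, close $\gamma$ by a fixed arc $\nu$ in general position. By Whitney's formula \cite{Wh}, a closed curve with $N$ transversal double points has total rotation $2\pi(N+1)$ modulo $4\pi$. Hence $W$ is determined by the parity of $\#(\gamma\cap\nu)$. Each loop crosses $\gamma\cup\nu$, and thus $\nu$, an even number of times, so this is the parity of $\#(S\cap\nu)$.
\end{rem}

\begin{proposition}\label{prop:shol}
The spinor $F=F_\varpi(a,\cdot)$ is s-holomorphic: whenever $e',e''$ bound a corner $c$ on the cover,
\begin{equation}\label{eq:shol}
\Pr\nolimits_{\eta_c}F(e')=\Pr\nolimits_{\eta_c}F(e'').
\end{equation}
Moreover,
\begin{equation}\label{eq:bc}
F(b)\in\eta_b\R\ \text{ for boundary half-edges }b\ne a,\qquad F(a)\in i\eta_a\R\setminus\{0\}.
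\end{equation}
\end{proposition}

\begin{proof}
A path that starts in the direction $-n_a$ and ends in the direction $n$ satisfies $(i\eta_aW)^2=(in)^{-1}$. This proves the first claim in \eqref{eq:bc}.

Let $v$ be the vertex of $c$, let $h'$ be the half-edge of $e'$ at $v$, and let $\ell$ be a short segment from $v$ in the direction $n_c$. Choose the lifts so that no half-edge at $v$ is twisted. The map $S\mapsto T=S\triangle\{h'\}$ is a bijection from $\Conf_{a,e'}$ onto the sets $T$ whose only odd vertex is $v$ and whose only odd element is $a$. By the first paragraph, $\omega(T):=i\eta_a s(T)W(T\cup\ell)x^{|T|}$ lies in $\eta_c\R$.

If $h'\in S$, we obtain $T\cup\ell$ by rotating the last step of $\gamma$ through $\pm\pi/4$. The contribution of $S$ to $F(e')$ then projects to $x^{1/2}\cos\frac\pi8\cdot\omega(T)$. If $h'\notin S$, we extend $\gamma$ along $h'$ and $\ell$, turning by $\pm3\pi/4$, and the projection is $x^{-1/2}\cos\frac{3\pi}8\cdot\omega(T)$. No crossing is created, because $h'$ and $\ell$ are neighbours around $v$. The two factors agree since $x=\tan\frac\pi8$. Thus the left side of \eqref{eq:shol} is $x^{1/2}\cos\frac\pi8\sum_T\omega(T)$, and by symmetry so is the right side.

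Finally, for $S\in\Conf_{a,a}$ we have $W(S)=1$, and $s(S)$ is the product of the spins of the holes around which $\varpi$ branches. Write the weight of each edge as $\frac{1+x}2+\frac{1-x}2\sigma\sigma'$, expand, and sum over the spins. All terms are non-negative. Joining these holes to the outer face by dual paths, taken modulo two, gives a positive term. Hence $F(a)/(i\eta_a)>0$.
\end{proof}

\subsection{Continuous spinors and convergence results.}
For a holomorphic spinor $f$ on a double cover of $\Omega$ and a continuum $K_j$, write $\hat f=(f\circ\psi_j)\,(\psi_j')^{1/2}$, so that $\hat f^2d\zeta=f^2dz$.

\begin{definition}\label{def:bvp}
We denote by $f_\varpi(a,\cdot)$ a non-zero holomorphic spinor $f$ on the cover $\varpi$ with the following properties.
\begin{itemize}
\item[(a)] For each continuum $K_j$, the function $\hat f$ is continuous up to $\partial\D$ and satisfies $\hat f(\zeta)\sqrt{i\zeta}\in\R$ there, except at $\zeta=\alpha$ when $j=0$.
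\item[(b)] Near $\alpha$, one has $\hat f(\zeta)=c\sqrt{i\alpha}\,(\zeta-\alpha)^{-1}+O(1)$ with $c\in\R$.
\item[(c)] Near each puncture, $f(z)=c_j\sqrt i\,(z-w_j)^{-1/2}+O(1)$ with $c_j\in\R$.
\end{itemize}
\end{definition}

If $\varpi$ does not branch around $w_j$, then necessarily $c_j=0$. A puncture at infinity is read in the coordinate $1/z$. For smooth domains these are the conditions of \cite[Section~3.2]{CI}. They are conformally covariant, so they agree with the definition given there for all domains. By reflection, $\hat f$ extends meromorphically across $\partial\D$.

Existence will follow from the convergence proof. Uniqueness is a standard consequence of the residue theorem.

\begin{lemma}\label{lem:uniq}
A holomorphic spinor satisfying \textup{(a)--(c)} with $c=0$ vanishes identically. Hence $f_\varpi(a,\cdot)$ is unique up to a real factor.
\end{lemma}

\begin{proof}
By (a), $\hat f^2d\zeta=|\hat f|^2|d\zeta|$ on $\partial\D$. The residue theorem for the single-valued form $f^2dz$ gives
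\[
\sum_{\text{continua}}\int_{\partial\D}|\hat f|^2|d\zeta|=2\pi i\sum_{\text{punctures}}ic_j^2\le0 .
\]
So $\hat f$ vanishes on the circle, and $f\equiv0$. The conditions are real linear, which gives the second claim.
\end{proof}

The precise form of Theorem~\ref{thm:A} is as follows.

\begin{theorem}\label{thm:bulk}
Let $\Od\to\Omega$ and $a^\delta\to a$ as in Section~\ref{sec:cara}. For every double cover $\varpi$, the spinor $f_\varpi(a,\cdot)$ exists, and there are real numbers $\beta(\delta)$ such that
$\beta(\delta)F_\varpi(a^\delta,\cdot)\to f_\varpi(a,\cdot)$
uniformly on compact sets.
\end{theorem}

In the next statement, lifts of $a$ and $b$ to both covers are fixed, and $a^\delta,b^\delta$ are lifted accordingly.

\begin{theorem}\label{thm:ratio}
Suppose in addition that $b^\delta\to b$, where $b\ne a$ is a prime end of $K_0$. Let $f_1=f_{\varpi_1}(a,\cdot)$ and $f_2=f_{\varpi_2}(a,\cdot)$ be normalized so that $f_1/f_2\to1$ at $a$, and assume that $\hat f_2(\phi(b))\ne0$. Then
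\begin{equation}\label{eq:ratio}
\frac{F_{\varpi_1}(a^\delta,b^\delta)\,F_{\varpi_2}(a^\delta,a^\delta)}{F_{\varpi_1}(a^\delta,a^\delta)\,F_{\varpi_2}(a^\delta,b^\delta)}\ \longrightarrow\ \lim_{z\to b}\frac{f_1(z)}{f_2(z)}\,.
\end{equation}
\end{theorem}

The last assumption says only that the denominator of the limit is non-zero. Both theorems are proved in Section~\ref{sec:proof}.

\begin{proof}[Proof of Corollary~\ref{cor:B}]
Realize $\varpi$ by cuts from $K_1^\delta,\dots,K_m^\delta$ to the arc $(b^\delta a^\delta)$. Then $s(S)=\sigma_1\cdots\sigma_m$ both on $\Conf_{a^\delta,b^\delta}$ and on $\Conf_{a^\delta,a^\delta}$. The phase $W$ is constant on each of these sets, since the arc $\nu$ of Remark~\ref{rem:phase} can be drawn in the outer face. So the ratio of expectations is the left side of \eqref{eq:ratio} with $\varpi_1=\varpi$ and $\varpi_2$ trivial.

It remains to check that $\hat f_0(\phi(b))\neq0$. The punctures are removable for $f_0$, so we fill them in. The form $f_0^2dz$ then extends by reflection to the Schottky double of the domain, whose genus $g$ is the number of remaining holes. Its only pole is a double one, so it has $2g$ zeros. On the circle corresponding to each hole, the real function $\hat f_0\sqrt{i\zeta}$ changes sign after a full turn. This gives $g$ double zeros of $f_0^2dz$ and leaves none for the outer boundary.
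\end{proof}

\section{Proof of the convergence theorems}\label{sec:proof}

We first construct $H$ and bound it away from the singularities. We then derive the $L^4$ estimate, from which precompactness and the boundary conditions follow. Throughout, $F=F_\varpi(a^\delta,\cdot)$, $v_a$ is the vertex of $a^\delta$, the mesh is small, and constants $C$ do not depend on it. Of the observable we use only Proposition~\ref{prop:shol}.

For a corner $c=(v,u)$ bounded by $e$, prescribe
\begin{equation}\label{eq:defH}
H(v)-H(u)=\sqrt2\,\delta\,|\Pr\nolimits_{\eta_c}F(e)|^2=\tfrac{\delta}{\sqrt2}|F(e)|^2-\Im[F(e)^2(u-v)] .
\end{equation}
This quantity is non-negative. It depends neither on the sheet nor, by \eqref{eq:shol}, on the choice of $e$. If $e$ separates faces $u,u'$, or joins vertices $v\sim v'$, subtraction gives
\begin{equation}\label{eq:dH}
H(u')-H(u)=\Im[F(e)^2(u'-u)],\qquad H(v')-H(v)=\Im[F(e)^2(v'-v)].
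\end{equation}

\begin{proposition}\label{prop:H}
There is a continuous function $H$ on $\C$ that satisfies \eqref{eq:defH}, is affine on each triangle, and equals a constant $H_j$ on each $K_j^\delta$, with $H_0=0$. It satisfies $|\nabla H|\le C|F|^2$. For $v\in\cV\setminus\{v_a\}$ and $u\in\cF$,
\begin{align}
\sum_{v'\sim v}(H(v')-H(v))&\ge0, &\delta\max_{e\text{ at }v}|F(e)|^2&\le C\max_{v'\sim v}(H(v')-H(v)),\label{eq:sub}\\
\sum_{u'\sim u}(H(u')-H(u))&\le0, &\delta\max_{e\text{ at }u}|F(e)|^2&\le C\max_{u'\sim u}(H(u)-H(u')).\label{eq:super}
\end{align}
\end{proposition}

\begin{proof}
The increments \eqref{eq:defH} define a constant $1$-form on each triangle, and by \eqref{eq:dH} these forms agree along common sides. The increment along the side reached by a boundary half-edge $b$ is zero, because \eqref{eq:bc} gives $F(b)^2in_b\in\R$, also for $b=a^\delta$. Extended by zero, the form is therefore closed in the whole plane. We take $H$ to be its primitive.

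Let $y$ be a vertex or an inner face, and put $F_k=F(y+i^k\delta/2)$ for $k\in\Z/4\Z$, on one sheet. Condition \eqref{eq:shol} reads
\[
\overline{F_{k+1}-F_k}=\mp\, i^{k+1}e^{i\pi/4}(F_{k+1}-F_k),
\]
with the upper sign for a vertex and the lower sign for a face. Comparing Fourier coefficients in $k$, we find that its solutions are
\begin{equation}\label{eq:fourier}
F_k=A+i^kB\pm(-1)^k\tfrac{i}{\sqrt2}\overline B,\qquad A,B\in\C .
\end{equation}
Consequently, the numbers $d_k=\pm\Im[i^kF_k^2]$ satisfy $\sum_kd_k=4\sqrt2\,|B|^2\ge0$. If all $d_k\le0$, then $B=0$, and then also $A=0$. By homogeneity and compactness, $\max_k|F_k|^2\le C\max_kd_k$.

For a face, these two inequalities are \eqref{eq:super}, by \eqref{eq:dH}. At a vertex other than $v_a$, each boundary half-edge has $d_k=-|F_k|^2\le0$ by \eqref{eq:bc}. Such terms can be dropped from both inequalities, and this gives \eqref{eq:sub}.
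\end{proof}

Thus $H$ is subharmonic for the Laplacian of the graph of inner edges at every vertex but $v_a$, including the vertices on the boundary. Multiplying by $g(v)$ and summing over $v$ gives \eqref{eq:neumann}.

\smallskip

We now choose the normalization. Let $P\subset\overline\D$ consist of $\alpha$ and the images $\phi(w_j)$ of the punctures, and put
\[
\Od(r)=\{z\in\Od:\ \dist(\phi^\delta(z),P)\ge r\}.
\]
Fix $r_0$ so small that the closed discs of radius $2r_0$ about the points of $P$ are disjoint, avoid $0$ and the images of the continua $K_j\ne K_0$, and lie in $\D$, except for the disc about $\alpha$. For each puncture, let $D_j=\{|\phi-\phi(w_j)|<r_0\}$. Fix a compact set $L\subset\Omega$ whose interior contains $z_0$ and the curves $\partial D_j$, and set
\[
N^\delta=\max\Bigl\{\max_L|H|,\ \max_{K_j\text{ a continuum}}|H_j|\Bigr\}.
\]
The minimum principle on the inner faces outside $\bigcup D_j$, together with the inequality $H(v)\ge H(u)$ at corners, gives
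\begin{equation}\label{eq:lower}
H\ge-N^\delta\quad\text{on }L\text{ and outside }\textstyle\bigcup D_j .
\end{equation}

We claim that $N^\delta>0$. Otherwise, take a path of inner edges from $v_a$, stopped at its first vertex in $L$. By \eqref{eq:lower}, $H\geq0$ at all faces incident to the path. If $H(v)=0$ at a vertex of the path, then \eqref{eq:defH} forces $F=0$ on the four edges at $v$, and so $H=0$ at the neighbours of $v$. Going back from $L$ to $v_a$ we obtain $F(a^\delta)=0$, contrary to \eqref{eq:bc}.

From now on, $F$ is divided by $\sqrt{N^\delta}$, so that $N^\delta=1$. To bound $H$, we use the fact that a positive superharmonic function stays bounded along some path of any prescribed shape.

\begin{lemma}\label{lem:tube}
For every curve $\gamma:[0,1]\to\C$ and $\varepsilon>0$ there is a constant $C$ such that the following holds for small $\delta$. Let $U$ be a function on a translate of $\delta\Z^2$ that is superharmonic on a set $Y$ and non-negative on $Y$ and its neighbours. Let $y\in Y$ and $|y-\gamma(0)|<\varepsilon$. Then some lattice path from $y$ follows $\gamma$ within distance $2\varepsilon$ and satisfies $U\le C\,U(y)$ until it leaves $Y$.
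\end{lemma}

\begin{proof}
By the invariance principle and the full support of Wiener measure, simple random walk from $y$ follows $\gamma$ within $2\varepsilon$ with probability at least $p=p(\gamma,\varepsilon)>0$. Along the walk stopped on leaving $Y$, the values of $U$ form a non-negative supermartingale. It exceeds $2U(y)/p$ with probability at most $p/2$.
\end{proof}

A \emph{lasso} along a Jordan curve is a path that goes around once, close to that curve, and then crosses itself transversally. Any path following a lasso closely enough contains a circuit that goes around near the same curve.

\begin{lemma}\label{lem:sup}
For $0<r<r_0$, we have $H\le C(r)$ on $\{z\in\Od:|\phi^\delta(z)-\alpha|\ge r\}$ and $|H|\le C(r)$ on $\Od(r)$.
\end{lemma}

\begin{proof}
\emph{Upper bound.} We construct a crosscut around $a^\delta$ on which $H$ is bounded. Let $\tau=\{\zeta\in\D:|\zeta-\alpha|=r/2\}$, and let $z_1$ be the $\psi$-image of its midpoint. Take $\rho$ from (C2) for $\varepsilon=r/10$, small compared with the diameter of $K_0$; distances near $K_0$ are spherical. Define two curves $\gamma_\pm$ from $z_1$ as follows. They run along $\psi(\tau)$ in opposite directions, up to points $z_\pm$ within $\rho/10$ of $K_0$ whose images are within $r/10$ of the ends of $\tau$. Each then ends with a lasso along the circle of radius $\rho/4$ about $z_\pm$.

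By \eqref{eq:super} and \eqref{eq:lower}, Lemma~\ref{lem:tube} applies to $U=H+1$, with $Y$ the set of inner faces outside $\bigcup D_j$. Apply it first to a curve from $z_0$ to $z_1$ in $\Omega\setminus\bigcup\overline{D_j}$. This gives a face near $z_1$ at which $H\le C(r)$. Starting from that face, apply it to $\gamma_+$ and to $\gamma_-$. Each of the two resulting paths hits $K_0^\delta$ during its lasso, because $K_0^\delta$ is connected and has points on both sides of the circle. Stop the paths there, and call their union $\Gamma$.

By (C1) and (C2), $\phi^\delta(\Gamma)$ lies in $\{r/4<|\zeta-\alpha|<3r/4\}$ and ends on $\partial\D$ on either side of $\alpha$. In particular, the paths do not leave $Y$ before they stop, so $H\le C(r)$ on $\Gamma$. Every edge crossed by $\Gamma$ is a side of an inner face $u\in\Gamma$. By \eqref{eq:defH}, \eqref{eq:super} and \eqref{eq:lower}, its endpoints $v$ satisfy
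\[
H(v)\le H(u)+C\,(H(u)+1)\le C(r).
\]
In the graph of inner edges, these endpoints separate $v_a$ from all vertices with $|\phi^\delta-\alpha|\ge3r/4$. The maximum principle gives $H\le C(r)$ at the latter vertices. Since $H\le H(v)$ on $Q_v$, the first claim follows from (C2).

\emph{Lower bound.} Denote the upper bound by $M$. Apply Lemma~\ref{lem:tube} to $U=M-H$, with $Y$ the set of vertices that have four inner edges and satisfy $|\phi^\delta-\alpha|\ge r_0$. For each puncture, use a curve from $z_0$ in $\Omega\cap\{|\phi-\alpha|>r_0\}$ that ends with a lasso along $\{|\phi-\phi(w_j)|=r/2\}$. We get a circuit of vertices around $K_j^\delta$ on which $H\ge-C(r)$. By \eqref{eq:defH} and \eqref{eq:sub}, a face $u$ incident to a vertex $v$ of this circuit satisfies
\[
H(u)\ge H(v)-C\,(M-H(v))\ge-C(r).
\]
Also $H_j\ge-1$ for the continua. The minimum principle on the inner faces outside these circuits completes the proof.
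\end{proof}

The next lemma is the main step. For an inner edge $e=vv'$, write $\nabla_eg=g(v')-g(v)$. Given a Lipschitz function $\chi$ on $\overline\D$ and a continuum $K_j$, put $\chi^\delta=\chi\circ\phi_j^\delta$. The open disc of radius $\delta/2$ about any point of $e$ lies in $\Od\cap(Q_v\cup Q_{v'})$. So the mean value inequality for $|(\phi_j^\delta)'|^2$ gives
\begin{equation}\label{eq:area}
(\nabla_e\chi^\delta)^2\le\tfrac4\pi\Lip(\chi)^2\,\Area\phi_j^\delta\bigl(\Od\cap(Q_v\cup Q_{v'})\bigr).
\end{equation}
Each square occurs for at most four edges, and hence $\sum_e(\nabla_e\chi^\delta)^2\le16\Lip(\chi)^2$.

\begin{lemma}\label{lem:L4}
For $0<r<r_0$, we have $\displaystyle\int_{\Od(r)}\bigl(|F|^4+|\nabla H|^2\bigr)\le C(r)$.
\end{lemma}

\begin{proof}
Take $j=0$, and let $\chi$ vanish within distance $r/4$ of $P$ and equal $1$ beyond distance $r/2$. By Lemma~\ref{lem:sup}, $U=H+C(r/8)$ is non-negative and bounded on $\Od(r/8)$. By (C2), this set contains both ends of every edge on which $\chi^\delta$ does not vanish. On each inner edge $e=vv'$ there is the identity
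\[
\bigl(\nabla_e(\chi^\delta U)\bigr)^2=\nabla_eH\cdot\nabla_e\bigl((\chi^\delta)^2U\bigr)+U(v)U(v')\,(\nabla_e\chi^\delta)^2 .
\]
Sum it over $e$. The first sum on the right is non-positive by \eqref{eq:neumann}, and the second is at most $C(r)$ by \eqref{eq:area}. Hence the sum of $(\nabla_eH)^2$ over the edges with $\chi^\delta=1$ at both ends is at most $C(r)$. By Proposition~\ref{prop:H}, for $v\neq v_a$,
\[
\int_{Q_v}\bigl(|F|^4+|\nabla H|^2\bigr)\le C\delta^2\max_{e\text{ at }v}|F(e)|^4\le C\sum_{v'\sim v}(H(v')-H(v))^2 .
\]
It remains to add these inequalities over the squares meeting $\Od(r)$.
\end{proof}

\begin{lemma}\label{lem:compact}
Every sequence $\delta\to0$ has a subsequence along which $F\to f$ and $H\to h$ locally uniformly, and $H_j\to h_j$ for all continua $K_j$. Here $f$ is a holomorphic spinor and $dh=\Im[f^2dz]$.
\end{lemma}

\begin{proof}
By \eqref{eq:fourier}, the Cauchy--Riemann equation $\sum_ki^kF(y+i^k\delta/2)=0$ holds at all vertices and inner faces $y$. Adding these equations at $y=e+i^l\delta/2$ with coefficients $i^{-l}$ gives $\sum_kF(e+i^k\delta)=4F(e)$ away from the boundary. So $F$ is discrete harmonic on the lattice of horizontal edges and on that of vertical edges.

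If discrete harmonic functions are locally bounded in $L^2$, then they and their difference quotients of each order are locally uniformly bounded \cite[Part~I, \S4]{CFL}. By Lemma~\ref{lem:L4}, this applies to $F$ on both lattices. In \eqref{eq:fourier} we then have $B=\frac12(F_0-F_2)=O(\delta)$, so neighbouring values on the two lattices differ by $O(\delta)$. The Arzel\`a--Ascoli theorem gives a common smooth limit $f$, which satisfies the Cauchy--Riemann equation. The remaining claims follow from \eqref{eq:defH}, \eqref{eq:dH} and $N^\delta=1$.
\end{proof}

\begin{lemma}\label{lem:ident}
Every such limit $f$ satisfies \textup{(a)--(c)}, and $h$ has boundary value $h_j$ on each continuum $K_j$.
\end{lemma}

\begin{proof}
Fix a continuum $K_j$ and a closed arc $I\subset\partial\D$, not containing $\alpha$ if $j=0$. Put $\Sigma_t=\{(1-s)\zeta:\zeta\in I,\ 0<s<t\}$ for $t\le t_0$. By (C1), $\psi_j^\delta(\Sigma_{t_0})\subset\Od(r)$ for some fixed $r>0$.

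\emph{Boundary values.} The function $\hat H=H\circ\psi_j^\delta$ is continuous up to $I$ and equals $H_j$ there. By Lemma~\ref{lem:L4} and conformal invariance, its Dirichlet integral over $\Sigma_{t_0}$ is bounded. The Cauchy--Schwarz inequality along radii gives
\begin{equation}\label{eq:trace}
\int_I|\hat H((1-t)\zeta)-H_j|^2\,|d\zeta|\le Ct .
\end{equation}
For fixed $t$, this passes to the limit $\hat h=h\circ\psi_j$. Thus $\hat h-h_j$ has zero boundary values on $I$ in $L^2$. By the reflection principle (applied first to its averages over small rotations), it extends harmonically across the interior of $I$ and vanishes there.

\emph{Sign of the normal derivative.} Let $\chi\ge0$ be smooth on $\overline\D$ and supported in the relative interior of $\Sigma_{t_0}\cup I$. By \eqref{eq:neumann},
\[
\sum_e\nabla_eH\cdot\nabla_e\chi^\delta\le0 .
\]
For small $\delta$, the edges whose midpoints are mapped into $\Sigma_t$ contribute at most $C(\Area\Sigma_{2t})^{1/2}\le C\sqrt t$ in absolute value. This follows from the Cauchy--Schwarz inequality, Lemma~\ref{lem:L4}, \eqref{eq:area} and (C2). The other contributing edges lie in a compact subset of $\Omega$. By \eqref{eq:dH}, Lemma~\ref{lem:compact} and (C1), they form a Riemann sum converging to $\int_{\Sigma_{t_0}\setminus\Sigma_t}\nabla\hat h\cdot\nabla\chi$. Letting $\delta\to0$ and then $t\to0$, we get
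\[
\int_I\chi\,\partial_n\hat h\,|d\zeta|=\int_{\Sigma_{t_0}}\nabla\hat h\cdot\nabla\chi\le0 .
\]
Hence $\partial_n\hat h\le0$. Since $d\hat h=\Im[\hat f^2d\zeta]$ and $\hat h$ is constant on $I$, the function $\hat f^2$ extends holomorphically across the arc, and $i\zeta\hat f^2=-\partial_n\hat h\ge0$ on it. This proves (a).

\emph{Singularities.} Near $\alpha$ we have $\hat h\ge-1$ by \eqref{eq:lower}, and $\hat h=0$ on $\partial\D\setminus\{\alpha\}$. By the Herglotz representation, $\hat h-\lambda\Re\frac{\alpha+\zeta}{\alpha-\zeta}$ is bounded near $\alpha$ for some $\lambda\ge0$, and so extends harmonically across $\alpha$. Therefore $\hat f^2=2i\lambda\alpha(\zeta-\alpha)^{-2}+O(1)$, which gives (b).

Near a puncture, $h$ is bounded above by Lemma~\ref{lem:sup}. By B\^ocher's theorem, $h-\lambda\log|z-w_j|$ is harmonic at $w_j$ for some $\lambda\ge0$. Therefore $f^2=i\lambda(z-w_j)^{-1}+O(1)$, which gives (c).
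\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:bulk}}]
Every subsequential limit satisfies
\begin{equation}\label{eq:norm}
h_0=0,\qquad\max\Bigl\{\max_L|h|,\ \max_j|h_j|\Bigr\}=1 .
\end{equation}
The $h_j$ are the boundary values of $h$, so $h$ is not constant and $f\not\equiv0$. Thus $f_\varpi(a,\cdot)$ exists. By Lemma~\ref{lem:uniq}, any two subsequential limits differ by a real factor, and \eqref{eq:norm} shows that this factor is $\pm1$. Fix one limit $f$ and a point $z$ with $f(z)\ne0$, and choose the sign of $F$ so that $\Re[F(z)\overline{f(z)}]\ge0$. Then the whole sequence converges to $f$.
\end{proof}

The $L^4$ bound is preserved when observables are added. This is all that is needed to treat the values at the marked points.

\begin{lemma}\label{lem:res}
Let $F\to f$ and $G\to g$ be normalized observables as in Theorem~\ref{thm:bulk}, possibly on different covers. Suppose that their sources $a^\delta$ and $b^\delta$ converge to distinct prime ends $a,b$ of $K_0$. Then, on any fixed sheets near $a$,
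\[
\delta\,n_{a^\delta}F(a^\delta)G(a^\delta)\ \longrightarrow\ -\pi\res_\alpha(\hat f\hat g).
\]
If the two covers coincide, then $\res_\alpha(\hat f\hat g)=-\res_{\phi(b)}(\hat f\hat g)$.
\end{lemma}

\begin{proof}
For small $r$, both covers are trivial over the simply connected domain $\{|\phi^\delta-\alpha|<3r\}$. There $F+G$ is s-holomorphic, and \eqref{eq:defH} defines its piecewise affine primitive $H^+$. Trace the boundary with the domain on the left. By \eqref{eq:bc} and \eqref{eq:dH}, $H^+$ is constant before $a^\delta$ and after $a^\delta$, and its increment at $a^\delta$ is
\[
\Im\bigl[(F+G)^2(a^\delta)\cdot i\delta n_{a^\delta}\bigr]=2\delta\,n_{a^\delta}F(a^\delta)G(a^\delta).
\]
Since $|\nabla H^+|^2\le C(|F|^4+|G|^4)$, Lemma~\ref{lem:L4} bounds the Dirichlet integral of $H^+$ over $\{r<|\phi^\delta-\alpha|<2r\}$. So \eqref{eq:trace} holds for $H^+$ on an arc on each side of $\alpha$, with the respective constants. In the interior, $H^+$ converges to $\Im\int(f+g)^2dz$ up to an additive constant. Hence the increment converges to the jump of $\Im\int(\hat f+\hat g)^2d\zeta$ at $\alpha$.

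By Lemma~\ref{lem:ident}, $\hat f^2$ and $\hat g^2$ do not contribute to this jump. By (a) and (b), $\hat f\hat g$ has at most a simple pole at $\alpha$, with a real residue. Integrating $2\hat f\hat g$ clockwise along a small half-circle shows that the jump is $-2\pi\res_\alpha(\hat f\hat g)$.

If the covers coincide, the closed form $dH^+$ is defined on all of $\Od$. By Stokes' formula, its increments at $a^\delta$ and $b^\delta$ cancel. Applying the first claim at both points gives the second.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:ratio}}]
The left side of \eqref{eq:ratio} does not depend on normalizations. We may therefore replace $F_{\varpi_l}(a^\delta,\cdot)$, $l=1,2$, by its multiple $F_l$ converging to $f_l$. Let $G$ be a multiple of $F_{\varpi_2}(b^\delta,\cdot)$ converging to $g=f_{\varpi_2}(b,\cdot)$. By Lemma~\ref{lem:uniq}, $\hat g$ has a pole at $\phi(b)$. The assumptions on $f_1,f_2$ and Lemma~\ref{lem:res} give
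\[
\res_\alpha(\hat f_1\hat g)=\res_\alpha(\hat f_2\hat g)=-\res_{\phi(b)}(\hat f_2\hat g)\ne0 .
\]
Now apply Lemma~\ref{lem:res} to the pairs $(F_l,G)$ at $a$ and $(G,F_l)$ at $b$, and divide. We obtain
\[
\frac{F_1(a^\delta)}{F_2(a^\delta)}\to1,\qquad
\frac{F_1(b^\delta)}{F_2(b^\delta)}\to\frac{\res_{\phi(b)}(\hat f_1\hat g)}{\res_{\phi(b)}(\hat f_2\hat g)}=\frac{\hat f_1(\phi(b))}{\hat f_2(\phi(b))}\,,
\]
which proves \eqref{eq:ratio}.
\end{proof}

\begin{thebibliography}{CHI21}

\bibitem[CCK17]{CCK}
D.~Chelkak, D.~Cimasoni and A.~Kassel, \emph{Revisiting the combinatorics of the 2D Ising model}, Ann. Inst. Henri Poincar\'e D \textbf{4} (2017); arXiv:1507.08242.

\bibitem[CHI15]{CHI15}
D.~Chelkak, C.~Hongler and K.~Izyurov, \emph{Conformal invariance of spin correlations in the planar Ising model}, Ann. of Math. \textbf{181} (2015); arXiv:1202.2838.

\bibitem[CHI21]{CHI21}
D.~Chelkak, C.~Hongler and K.~Izyurov, \emph{Correlations of primary fields in the critical Ising model}, arXiv:2103.10263.

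\bibitem[CI13]{CI}
D.~Chelkak and K.~Izyurov, \emph{Holomorphic spinor observables in the critical Ising model}, Comm. Math. Phys. \textbf{322} (2013); arXiv:1105.5709.

\bibitem[CS11]{CS11}
D.~Chelkak and S.~Smirnov, \emph{Discrete complex analysis on isoradial graphs}, Adv. Math. \textbf{228} (2011); arXiv:0810.2188.

\bibitem[CS12]{CS12}
D.~Chelkak and S.~Smirnov, \emph{Universality in the 2D Ising model and conformal invariance of fermionic observables}, Invent. Math. \textbf{189} (2012); arXiv:0910.2045.

\bibitem[CFL28]{CFL}
R.~Courant, K.~Friedrichs and H.~Lewy, \emph{\"Uber die partiellen Differenzengleichungen der mathematischen Physik}, Math. Ann. \textbf{100} (1928), 32--74.

\bibitem[HK13]{HK}
C.~Hongler and K.~Kyt\"ol\"a, \emph{Ising interfaces and free boundary conditions}, J. Amer. Math. Soc. \textbf{26} (2013); arXiv:1108.0643.

\bibitem[Izy15]{Iz15}
K.~Izyurov, \emph{Smirnov's observable for free boundary conditions, interfaces and crossing probabilities}, Comm. Math. Phys. \textbf{337} (2015); arXiv:1404.0239.

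\bibitem[Izy17]{Iz17}
K.~Izyurov, \emph{Critical Ising interfaces in multiply-connected domains}, Probab. Theory Related Fields \textbf{167} (2017); arXiv:1309.5302.

\bibitem[Par22]{Park}
S.~C.~Park, \emph{Convergence of fermionic observables in the massive planar FK-Ising model}, Comm. Math. Phys. \textbf{396} (2022); arXiv:2103.04649.

\bibitem[Pom92]{Pom}
Ch.~Pommerenke, \emph{Boundary Behaviour of Conformal Maps}, Springer, Berlin, 1992.

\bibitem[Smi06]{Sm06}
S.~Smirnov, \emph{Towards conformal invariance of 2D lattice models}, Proceedings of the ICM (Madrid, 2006), Vol.~II, 1421--1451.

\bibitem[Smi10]{Sm10}
S.~Smirnov, \emph{Conformal invariance in random cluster models. I. Holomorphic fermions in the Ising model}, Ann. of Math. \textbf{172} (2010); arXiv:0708.0039.

\bibitem[Whi37]{Wh}
H.~Whitney, \emph{On regular closed curves in the plane}, Compositio Math. \textbf{4} (1937), 276--284.

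\end{thebibliography}

\end{document}
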